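\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{On a zero speed mixing cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\varepsilon>0$ we construct a reversible cellular automaton on a full shift which is mixing of all orders for the uniform Bernoulli measure $\mu$, and whose perturbations travel only a distance $O(n^\varepsilon)$ in $n$ steps, both on average and almost surely. The automaton is sensitive and $\mu$-expansive, while its average Lyapunov exponents and its measurable entropy are zero. This disproves a conjecture of Bressaud and Tisseur on the Parry measure, and answers their question about zero speed for an ergodic measure.
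\end{abstract}

\section{Introduction}

A cellular automaton updates all the letters of a bi-infinite word by the same local rule. If two words agree on a half-line, then their $n$-th images still agree on it, apart from a boundary layer whose width is at most linear in $n$. The Lyapunov exponents, introduced by Shereshevsky \cite{Sh}, measure the growth rate of this layer. We use the pointwise and average versions due to Tisseur \cite{Ti}. These vanish when some word of positive measure blocks all perturbations. A sensitive automaton has no blocking word, and it is natural to ask how much disorder is compatible with zero speed.

Bressaud and Tisseur \cite{BT} built a sensitive automaton $F$, together with a measure of positive spatial entropy for which $F$ is expansive in the sense of Gilman \cite{Gi} and has zero exponents. Their automaton is not surjective. Their measure is made to fit the construction, and it is not $F$-ergodic, because the boundaries of their counters stay in place. They asked whether an $F$-ergodic example exists. They also conjectured that the phenomenon disappears in the most classical setting: a sensitive surjective automaton on an irreducible subshift of finite type should have positive average exponents for the Parry measure \cite[Conjecture 2]{BT}.

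Later work has dealt with the topological side of the problem. Hochman \cite{Ho} obtained an automorphism of a specially constructed subshift with zero exponents and no equicontinuous points. Hotanen \cite{Hot} used aperiodic Turing machines to build a sensitive automaton whose pointwise exponents vanish everywhere, which refutes Conjecture 3 of \cite{BT}. There are also reversible automata on full shifts whose iterates have logarithmically growing radius (Guillon and Salo \cite{GS}, Callard and Salo \cite{CS}), but these run machines inside zones with fixed boundaries and are not sensitive. As far as we know, Conjecture 2 and the question of ergodicity have remained open.

We settle both with a single example. The following theorem is proved in Propositions \ref{ca}, \ref{mixing} and \ref{speed} and their corollaries. The notation is recalled in Section 2.

\begin{thm}\label{main}
Let $b\ge2$ be a power of two and let $\gamma=\log(1+1/b)/\log b$. There is a reversible cellular automaton $F$ on the full shift with $162(b+1)^2$ letters which has the following properties with respect to the uniform measure $\mu$.
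\begin{enumerate}
\item The $\ZZ^2$-action generated by the shift and $F$ is mixing of all orders. In particular $F$ is ergodic, sensitive and $\mu$-expansive.
\item We have $\int I_n^\pm\,d\mu=O(n^\gamma)$, and $I_n^\pm(x)=O(n^\gamma\log^2n)$ for almost every $x$. In particular $I_\mu^\pm=0$, $\lambda^\pm=0$ almost everywhere, and $h_\mu(F)=0$.
\end{enumerate}
\end{thm}

Here $\gamma<1$, and $\gamma\to0$ as $b\to\infty$. Since $\mu$ is the Parry measure of the full shift, Conjecture 2 of \cite{BT} is false, even for reversible mixing automata. The pointwise exponents of our automaton vanish only almost everywhere (Remark \ref{fast}), so the theorem does not contain Hotanen's result.

Let us outline the dynamics. We work in a model with three layers: counters, particles and a tape.

$\bullet$ Each counter opens a gate once per period, and the particles can only pass through open gates. A counter of length $L$ has period about $b^L$ and probability about $(b/(b+1))^L$. Gates which stay closed for $n$ steps are therefore about $n^\gamma$ apart. The idea of using rare long counters as obstacles comes from \cite{BT}. We make the counters reversible by means of the Euler tour of a tree, a device known from reversible computation \cite{LMT}.

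$\bullet$ Periodic gates could resonate and form a permanent barrier. To exclude this, we move the particles by $3$-cycles and take all periods to be powers of two. The return map of every finite region is then a single cycle, and we deduce that the net flow of particles through a gate tends to infinity in absolute value, in probability.

$\bullet$ The counters are fixed in the model, so the model is not ergodic. We remedy this by measuring distances differently. The particles make the tape slide past the counters, and certain letters of the tape take up one extra site. Seen from the sites, the counters drift by a random amount, and this produces mixing. The extra sites are coded in such a way that the configuration space is exactly a full shift. This change of coordinates is in the spirit of the contraction used for hard rods \cite{AGL}, and the source of mixing is akin to that of a random walk on a scenery \cite{Me}.

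\section{Definitions and notations}

\subsection{Symbolic systems and cellular automata}

Let $A$ be a finite alphabet. The shift on $A^\ZZ$ is $\sigma(x)_i=x_{i+1}$, and $x(i,j)$ is the word $x_i\ldots x_j$. We put $d(x,y)=2^{-i}$, where $i$ is the least $|j|$ with $x_j\ne y_j$. A function on $A^\ZZ$ is \emph{local} if it depends on finitely many coordinates. A \emph{cellular automaton} is a continuous map $F:A^\ZZ\to A^\ZZ$ which commutes with $\sigma$. It is \emph{reversible} if it is bijective. By Hedlund's theorems \cite{He}, every cellular automaton is given by a local rule, and every surjective one preserves the uniform Bernoulli measure $\mu$.

\subsection{Sensitivity, expansiveness and mixing}

For $x\in A^\ZZ$ and $\epsilon>0$, let $B(x,\epsilon)$ be the set of $y$ such that $d(F^nx,F^ny)\le\epsilon$ for all $n\ge0$.

\medskip\noindent{\bf Definition 1 (Sensitivity, $\mu$-expansiveness)}
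The automaton $F$ is \emph{sensitive} if, for some $\epsilon>0$, no set $B(x,\epsilon)$ is a neighbourhood of $x$. It is \emph{$\mu$-expansive} if, for some $\epsilon>0$, all the sets $B(x,\epsilon)$ have measure zero.

\medskip\noindent{\bf Definition 2 (Mixing)}
Let $F$ be reversible, and write $T^v=\sigma^mF^n$ for $v=(m,n)\in\ZZ^2$. This action is \emph{mixing of all orders} if, for all $k\ge1$ and all bounded measurable $f_0,\ldots,f_k$,
$$
\int\prod_{a=0}^k f_a\circ T^{v_a}\,d\mu\longrightarrow\prod_{a=0}^k\int f_a\,d\mu
\qquad\mbox{as }\min_{a\ne a'}|v_a-v_{a'}|\to\infty .
$$

\subsection{Lyapunov exponents}

Let $I_n^+(x)$ be the least $s\in\NN$ with the following property: whenever $y$ agrees with $x$ on $[-s,\infty)$, the points $F^ty$ and $F^tx$ agree on $[0,\infty)$ for $1\le t\le n$. Define $I_n^-(x)$ in the same way with $(-\infty,s]$ and $(-\infty,0]$. Both are nondecreasing in $n$.

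\medskip\noindent{\bf Definition 3 (Lyapunov exponents)}
The pointwise and the average exponents are
$$
\lambda^\pm(x)=\liminf_{n\to\infty}\frac{I_n^\pm(x)}n,\qquad
I_\mu^\pm=\liminf_{n\to\infty}\frac1n\int I_n^\pm\,d\mu .
$$

Tisseur \cite[Theorem 5.1]{Ti} proved that every $\sigma$-ergodic and $F$-invariant measure satisfies
\begin{equation}\label{tisseur}
h_\mu(F)\le h_\mu(\sigma)(I_\mu^++I_\mu^-).
\end{equation}

\section{The cellular automaton and its model}

We fix a power of two $b\ge2$, and put $\Sigma=\{0,\ldots,b\}$ and $\rho=b/(b+1)=b^{-\gamma}$. Implicit constants may depend on $b$. The coordinates of the model are called \emph{cells}, and those of the final configuration space are called \emph{sites}.

\subsection{The counters}

Let $(u,c)\in(\Sigma\times\Sigma)^\ZZ$. The cell $i$ is an \emph{end} if $u_i\ne0$ and $u_{i+1}=0$. It is a \emph{head} if $u_{i-1}=0$ and $u_i\ne0$, and then $c_i$ is called its \emph{port}. Cutting $\ZZ$ after every end divides it into intervals, which we call \emph{counters}. A counter, finite or not, has at most one head. On a finite counter, $u$ reads $0^kw$, where $k\ge1$ and $w$ is a nonempty word on $\{1,\ldots,b\}$.

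Let $G_r$ add $1$ modulo $b+1$ to every port. Let $G_c$ exchange the following two patterns on the cells $i-1,i,i+1$, where $u$ is written above $c$:
$$
\begin{pmatrix}0&0&d\\ *&e&a\end{pmatrix}
\longleftrightarrow
\begin{pmatrix}0&a&d\\ *&0&e\end{pmatrix},
\qquad a,d\in\Sigma\setminus\{0\},\quad e\in\Sigma .
$$
The letter $*$ is unchanged, and the exchange is \emph{not} performed if $a=1$ and $i+1$ is an end. Each pattern lies inside a counter and contains its head. A head belongs to at most one pattern, because its port is nonzero in the first and zero in the second. No end is created or destroyed. Hence $G_c$ is an involution, and
$$G=(G_r\circ G_c)^{b+1}$$
is a reversible cellular automaton which acts on each counter separately.

Between the cells $i$ and $i+1$ we place the \emph{gate} $i$. It is \emph{closed} if $i$ is an end and $u_{i-1}\ge2$, and \emph{open} otherwise. We say that it is open at step $t\in\ZZ$ if it is open in $G^t(u,c)$.

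A finite counter is \emph{inactive} if $|w|\ge2$ and the last letter but one of $w$ is $1$. Otherwise it is \emph{active}. The \emph{level} of an active counter of length $L$ is $L-2$, and that of an inactive counter is $0$. A gate which follows an end has the level of the counter ending there. All other gates have level $0$.

\begin{lem}\label{clock}
Suppose that all counters are finite. A gate of level $j$ is open exactly at the steps of one residue class modulo $b^j$. There are $b^{L-1}$ words $0^kw$ which give an active counter of length $L$, and the $G$-orbit of such a counter has $b^{L-2}$ elements.
\end{lem}

\paragraph{Proof}
Consider a counter of length $L$. The word obtained from $c$ by erasing the port is preserved, so we may describe the counter by the pair $(w,p)$, where $p$ is the port. Regard the words $w$ with $1\le|w|<L$ as the vertices of a forest, in which $w$ is the parent of $aw$ unless $a=1$ and $|w|=1$. Then $G_c$ exchanges $(w,a)$ and $(aw,0)$ when $w$ is the parent of $aw$, and it fixes the other pairs.

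It follows that an inactive counter stays inactive, and its gate is always open. The active words form $b$ trees. Each is rooted at a one-letter word $d$ and has
$$1+(b-1)(1+b+\cdots+b^{L-3})=b^{L-2}$$
vertices. The gate of an active counter is open exactly when $w$ is the root.

Let $h(w)$ be the number of vertices in the subtree rooted at $w$. Under $G_r\circ G_c$, the orbit from $(w,1)$ to $(w,0)$ visits each of the $(b+1)h(w)$ pairs of this subtree once. This is seen by induction from the leaves. Indeed, for $a\ne0$, the passage from $(w,a)$ to $(w,a+1)$ takes one step if $aw$ is not a child of $w$. Otherwise it goes through $(aw,1)$ and $(aw,0)$ and takes $1+(b+1)h(aw)$ steps.

At the root, $(d,0)$ is followed by $(d,1)$. So the pairs of the tree form one cycle of length $(b+1)b^{L-2}$, along which the $b+1$ pairs $(d,p)$ occupy distinct positions modulo $b+1$. Every $G$-orbit therefore has $b^{L-2}$ elements, and exactly one of them is at the root.
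\hfill$\Box$

\subsection{The particles}

We give the cell $i$ four \emph{slots}, numbered $4i,\ldots,4i+3$. Each slot is empty or holds one particle. The state of a cell is thus an element of
$$Q=\Sigma\times\Sigma\times\{0,1\}^4 .$$
For $a\in Q$, let $\kappa(a)\in\{1,\ldots,5\}$ be one plus the number of particles in $a$.

Consider the $3$-cycles
$$\alpha_i=(4i,\ 4i+1,\ 4i+2),\qquad \beta_i=(4i+2,\ 4i+3,\ 4i+4).$$
At step $t$, which leads from time $t$ to time $t+1$, we first apply all the $\alpha_i$, and then the $\beta_i$ for which the gate $i$ is open. Let $\Pi_{t,t'}$ be the resulting permutation of the slots from time $t$ to time $t'$, with $\Pi_{t',t}=\Pi_{t,t'}^{-1}$. It depends only on the counters.

Moving the particles by $\Pi_{0,1}$ and applying $G$ to the counters defines a reversible cellular automaton $H$ on $Q^\ZZ$. Let $\phi_i(q)\in\{-1,0,1\}$ be the net number of particles which pass from the cell $i-1$ to the cell $i$ in this step. It is a local function of $q$, and
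\begin{equation}\label{flux}
\kappa\big((Hq)_i\big)=\kappa(q_i)+\phi_i(q)-\phi_{i+1}(q).
\end{equation}

\subsection{The tape}

A \emph{tape} is a bi-infinite word $\tau$ on the disjoint union of $\{0,1\}$ and $Q$ which obeys the two rules below. Its letters in $Q$ are called \emph{loads}.
\begin{itemize}
\item[(T1)] No letter $1$ is followed by nine zeros.
\item[(T2)] Every load $a$ is followed by at least $9-\kappa(a)$ zeros.
\end{itemize}
The alphabet of our automaton is
$$A=\{(a,w):\ a\in Q,\ w\in\{0,1\}^{\kappa(a)}\}.$$
It has $N=(b+1)^2\cdot2\cdot3^4=162(b+1)^2$ letters.

A \emph{presentation} is a quadruple $(q,\tau,S,M)$, where $q\in Q^\ZZ$, $\tau$ is a tape, and $S,M:\ZZ\to\ZZ$ satisfy
$$S(i+1)-S(i)=\kappa(q_i),\qquad M(k+1)-M(k)={\bf 1}_Q(\tau_k).$$
We say that the cell $i$ \emph{holds} the word $w_i=\tau(S(i),S(i+1)-1)$. Since $|w_i|\le5$ and $9-\kappa(a)\ge4$, this word contains at most one load, and only zeros come after it. We define the \emph{image} of the cell $i$ as follows.
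\begin{itemize}
\item If $w_i$ contains no load, the image is the letter $(q_i,w_i)$ of $A$.
\item If $w_i=w\,a\,0^k$ with $a\in Q$, the image is the two-letter word $(q_i,w\,1\,0^k)\,(a,0^{\kappa(a)})$.
\end{itemize}
We write this image starting at the site
\begin{equation}\label{xi}
\xi(i)=i+M(S(i)).
\end{equation}
Its length is $\xi(i+1)-\xi(i)$, so the images fit together into a configuration $x\in A^\ZZ$. We say that $x$ is presented by $(q,\tau,S,M)$.

The configuration $x$ is unchanged if we translate the numbering of the cells or that of the tape. Explicitly, these operations replace the presentation by
\begin{equation}\label{renumber}
(\sigma q,\ \tau,\ S(\cdot+1),\ M+1)\qquad\mbox{or}\qquad(q,\ \sigma\tau,\ S-1,\ M(\cdot+1)).
\end{equation}

\begin{lem}\label{coding}
Every $x\in A^\ZZ$ has a presentation, which is unique up to the operations (\ref{renumber}) and their inverses. The cell whose image covers a given site, the word it holds and the position of its image are determined by a bounded neighbourhood of that site.
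\end{lem}

\paragraph{Proof}
Concatenate the binary words carried by the letters of $x$, and call a letter $1$ \emph{special} if nine zeros follow it. Call the site $i$ \emph{captured} if the word at the site $i-1$ contains a special $1$. At most four of the nine zeros lie at the site $i-1$, so the word at a captured site consists of zeros. In particular two captured sites are never adjacent.

Delete every captured site, and if its letter is $(a,0^{\kappa(a)})$, replace the corresponding special $1$ by the load $a$. This removes $\kappa(a)$ zeros from the run which follows that $1$, and it affects no other run. The resulting word obeys (T1) and (T2). Numbering the remaining sites and the letters of this word gives $q$, $\tau$ and $S$, and then (\ref{xi}) gives $M$. This is a presentation of $x$.

Conversely, take any presentation of $x$. By (T1) and (T2), the special letters $1$ are exactly those which come from loads. So the captured sites are exactly the second letters of the two-letter images, and the procedure above recovers the presentation up to numbering. The procedure is local.
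\hfill$\Box$

\medskip
The \emph{normal} presentation of $x$ is the one in which the image of the cell $0$ covers the site $0$ and $S(0)=0$. In it, $M(0)=-e$ with $e\in\{0,1\}$. Let $\ell(q,\tau)\in\{1,2\}$ be one plus the number of loads in $\tau(0,\kappa(q_0)-1)$. By Lemma \ref{coding}, the map $x\mapsto(q,\tau,e)$ is a homeomorphism from $A^\ZZ$ onto the set of triples with $0\le e<\ell(q,\tau)$.

\subsection{The cellular automaton}

We let $F$ act on presentations by
\begin{equation}\label{defF}
(q,\tau,S,M)\longmapsto(Hq,\ \tau,\ S-\phi(q),\ M).
\end{equation}
The tape is not rewritten. It is only shared out again among the cells.

\begin{pro}\label{ca}
Formula (\ref{defF}) defines a reversible cellular automaton $F$ on $A^\ZZ$.
\end{pro}

\paragraph{Proof}
By (\ref{flux}), the right side is a presentation. The map (\ref{defF}) is bijective and commutes with (\ref{renumber}), so it induces a bijection of $A^\ZZ$. The shift is induced by $M\mapsto M-1$, which also commutes with (\ref{defF}). Finally $F$ is continuous, because the normal presentation depends continuously on $x$, and a configuration depends continuously on its presentation.
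\hfill$\Box$

\medskip
For $n\in\ZZ$ we write $(H^nq,\tau,S_n,M)$ for the $n$-th iterate of a presentation. If $S(0)=0$, then $S_n$ depends on $q$ alone.

\section{Invariant measures}

The uniform measure $\mu$ is $F$-invariant since $F$ is reversible. In this section we describe it in the coordinates of the model.

\subsection{The law of the counters}\label{law}

Let $\PP$ be the uniform measure on $(\Sigma\times\Sigma)^\ZZ$. It is $G$-invariant. Under $\PP$ the ends form a stationary renewal process whose gaps have exponential tails. More precisely, given the counters which meet a fixed finite interval, the successive counters on their left and on their right are independent, and each possible content of length $L$ has probability $(b+1)^{-2L}$.

By Lemma \ref{clock}, such a counter is active and of length $L$ with probability $\rho^L/b$. Summing over $L\ge j+3$, we get
\begin{equation}\label{tail}
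\PP(\mbox{level}>j)=\rho^{j+2}\qquad(j\ge0).
\end{equation}
The elements of a $G$-orbit are equally likely. Hence, given that the level is $j$, the residue class of the opening steps is uniform modulo $b^j$.

\subsection{The uniform measure in the model}

Define a probability on $Q$ by $\nu(a)=2^{\kappa(a)}/N$. Under $\nu^\ZZ$ the counters have law $\PP$, and the slots are occupied with probability $2/3$, independently of each other and of the counters.

Give the weight $1/2$ to the tape letters $0$ and $1$, and the weight $1/(2N)$ to each load. The weight of a word is the product of the weights of its letters. A \emph{block} is a word $10^k$ with $k\le8$, or a word $a0^k$ with $a\in Q$ and $k\ge9-\kappa(a)$. The weights of the blocks add up to
$$(1-2^{-9})+\sum_{a\in Q}\frac{2^{\kappa(a)-9}}N=1 .$$
Let $\theta$ be the stationary law of a concatenation of independent blocks, each chosen according to its weight. It is carried by the tapes.

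The blocks of length at least $k$ have total weight $O(2^{-k})$. The blocks beginning with a given nonempty word have at most twice the weight of that word. Cutting a word before each of its nonzero letters, we deduce that
\begin{equation}\label{weight}
\theta\big(\tau(0,|w|-1)=w\big)\le C\cdot\mbox{weight}(w)
\end{equation}
for all words $w$, where $C$ is a constant.

\begin{lem}\label{measure}
In the coordinates $(q,\tau,e)$, the measure $\mu$ is proportional to the restriction to $\{0\le e<\ell(q,\tau)\}$ of the product of $\nu^\ZZ$, $\theta$ and the counting measure. In particular the law of $q$ under $\mu$ is at most $2\nu^\ZZ$.
\end{lem}

\paragraph{Proof}
Let $\mu'$ be the probability measure just described. The map $(q,\tau)\mapsto(\sigma q,\sigma^{\kappa(q_0)}\tau)$ preserves $\nu^\ZZ\otimes\theta$, because $\theta$ is stationary. The shift of $A^\ZZ$ is the Kakutani tower of height $\ell$ over this map. So $\mu'$ is $\sigma$-invariant.

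By Lemma \ref{coding} there is a constant $r$ such that $x(-r,k+r)$ determines $e$, the cells $q_0,\ldots,q_{h-1}$ whose images meet the sites $0,\ldots,k-1$, and the word $w$ which they hold together. If $w$ contains $h'$ loads, then $h+h'\ge k$. Since $|w|=\sum_{i<h}\kappa(q_i)$, it follows from (\ref{weight}) that the $\mu'$-measure of the cylinder of $x(-r,k+r)$ is at most
$$\prod_{i<h}\frac{2^{\kappa(q_i)}}N\cdot C\,2^{-|w|}N^{-h'}\le CN^{-k}.$$
Thus $\mu'$ is bounded by a constant multiple of $\mu$. As $\mu$ is $\sigma$-ergodic, $\mu'=\mu$.
\hfill$\Box$

\section{The motion of the slots}

We now show that the tape moves far away. Throughout this section all the counters are finite, as is almost surely the case. The \emph{period} of a gate of level $j$ is $b^j$.

\subsection{Finite regions}

Let $I=[i,i']$ be an interval of cells. Its \emph{inner gates} are $i,\ldots,i'-1$. We put $\bar I=\{4i,\ldots,4i'+2\}$, which is a set of slots of odd cardinality. Let $\Pi^I_{t,t'}$ be the permutation of $\bar I$ obtained by applying only the $\alpha$'s of the cells of $I$ and the $\beta$'s of its open inner gates.

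\begin{lem}\label{cycle}
Let $P$ be a power of two which is at least the period of every inner gate of $I$. Then $\Pi^I_{t,t+P}$ is a single cycle on $\bar I$ for every $t$.
\end{lem}

\paragraph{Proof}
The square of a cycle of odd length is a cycle of the same length. This settles the case of one cell. In general it allows us to assume that $P$ is the largest period of an inner gate. We argue by induction on $|I|$.

Let $g$ be an inner gate of period $P$. It divides $I$ into two intervals $I'$ and $I''$. Changing $t$ only conjugates $\Pi^I_{t,t+P}$, so we may assume that $g$ is open at step $t+P-1$. The $\beta$'s have disjoint supports, and therefore
\begin{equation}\label{split}
\Pi^I_{t,t+P}=\beta_g\,\Pi^{I'}_{t,t+P}\,\Pi^{I''}_{t,t+P}.
\end{equation}
By induction, the product of the last two factors has three cycles, namely $\bar I'$, $\bar I''$ and $\{4g+3\}$. The $3$-cycle $\beta_g$ has one point in each of them, so it joins them into one.
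\hfill$\Box$

\subsection{Escape of a slot}

\begin{lem}\label{escape}
For any two slots $s$ and $s'$, we have $\PP(\Pi_{0,n}(s)=s')\to0$ as $n\to+\infty$.
\end{lem}

\paragraph{Proof}
Fix an interval $\Lambda_0$ of cells with $s,s'\in\bar\Lambda_0$, and let $\Lambda$ be the union of the counters which meet it. By dominated convergence we may work conditionally on these counters. Put $k=\lfloor\frac14\log_bn\rfloor$, and take $n$ so large that they all have level at most $k$. For $j\ge k$, let $\Lambda_j$ be the largest interval containing $\Lambda$ whose inner gates have level at most $j$.

We follow the trajectory of $s$ during the steps $0,\ldots,n-1$. We say that it \emph{uses} the gate $g$ if it is moved by $\beta_g$ at one of these steps. If it uses no gate of level larger than $j$, then it coincides with the trajectory of $s$ under $\Pi^{\Lambda_j}$.

\smallskip
\emph{Step 1: with probability tending to one, the trajectory uses a gate of level larger than $k$.}
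By (\ref{tail}) and Wald's identity, the mean length of $\Lambda_k$ is $O(\rho^{-k})=o(b^k)$. Let $g$ be the gate which bounds $\Lambda_k$ on the right, and let $P$ be its period. By (\ref{tail}), the level of $g$ exceeds $2k$ with probability $\rho^k$. So with probability tending to one we have $|\bar\Lambda_k|\le b^k$ and $P\le b^{2k}$.

Suppose that this holds and that no gate of level larger than $k$ is used. Look at the trajectory just after each of the first $|\bar\Lambda_k|$ steps at which $g$ is open. These times are at most $b^{3k}\le n$. By Lemma \ref{cycle}, the trajectory under $\Pi^{\Lambda_k}$ is at the slot $4g+2$ at one of them. No inner gate of $\Lambda_k$ moves this slot, so it was reached through $\alpha_g$. The true trajectory is then moved by $\beta_g$ in the same step, which is a contradiction.

\smallskip
\emph{Step 2: the highest level used.}
Suppose that $\Pi_{0,n}(s)=s'$ and that the highest level of a gate used is $j>k$. Then the following event $E_j$ occurs for at least one of the two sides of $\Lambda$:
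\begin{quote}
the nearest gate $g$ of level at least $j$ on this side has level exactly $j$, and the trajectory of $s$ under $\Pi^{\Lambda_j}$ uses $g$ and is at $s'$ at time $n$.
\end{quote}
We bound the probability of $E_j$ for a fixed side. Condition on the counter of $g$, which we may assume has level $j$, and on all the counters lying on the same side of $g$ as $\Lambda$. Let $I'$ be the part of $\Lambda_j$ on this side of $g$, and put $K'=|\bar I'|$ and $K=|\bar\Lambda_j|>K'$. The interval $I'$ and the permutations $\Pi^{I'}$ are now known.

The value of $K$ determines where the first counter of level larger than $j$ beyond $g$ ends. Prescribe this place, and sum over the possible lengths of that counter. By the renewal property and (\ref{tail}), each value of $K$ has conditional probability at most $\rho^{j+2}$. It remains to count the values of $K$ which are compatible with $E_j$.

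Put $P=b^j$, and call a time $t$ \emph{marked} if $g$ is open at step $t-1$. From one marked time to the next, $\bar\Lambda_j$ is permuted by the cycle (\ref{split}). Label the slots $0,\ldots,K-1$ along this cycle, starting from the slot $s_0$ of $\bar I'$ which is moved by $\beta_g$. By (\ref{split}), the labels $0,\ldots,K'-1$ go to
$$s_0,\ \pi s_0,\ \ldots,\ \pi^{K'-1}s_0,\qquad\mbox{where }\pi=\Pi^{I'}_{t,t+P}\mbox{ and $t$ is marked.}$$
So the labels of the slots of $\bar I'$ are known. A trajectory which starts in $\bar I'$ first uses $g$ when its label passes from $K'-1$ to $K'$.

Let $t_-$ and $t_+$ be the last marked times which do not exceed $0$ and $n$ respectively, and put $r=(t_+-t_-)/P\le n$. The gate $g$ stays closed from time $t_-$ to time $0$, and from time $t_+$ to time $n$. Let $k_-,k_+<K'$ be the labels of $(\Pi^{I'}_{t_-,0})^{-1}(s)$ and $(\Pi^{I'}_{t_+,n})^{-1}(s')$. On $E_j$ we have
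$$k_-+r\ge K'\qquad\mbox{and}\qquad k_-+r\equiv k_+\pmod K .$$
Thus $K$ divides the known integer $Y=k_-+r-k_+$, and $0<Y<K'+n$.

If $K'\ge n$, then $Y<2K$, so the only possible value is $K=Y$. If $K'<n$, then $Y<2n$. For each $\delta>0$ the number of divisors of $Y$ is $O(Y^\delta)$ \cite[Theorem 315]{HW}. Taking $\delta=\gamma/8$, we get $\PP(E_j)=O(n^{\gamma/8}\rho^j)$ in both cases, uniformly in $j$. The sum over $j>k$ and over the two sides is
$$O(n^{\gamma/8}\rho^k)=O(n^{-\gamma/8}).$$
Together with Step 1, this proves the lemma.
\hfill$\Box$

\subsection{Displacement of the tape}

\begin{pro}\label{drift}
In the normal presentation, $|S_n(m)|$ tends to infinity in $\mu$-probability as $|m|+|n|\to\infty$.
\end{pro}

\paragraph{Proof}
By Lemma \ref{measure} we may assume that $q$ has law $\nu^\ZZ$. Let $\LL_i$ be the set of slots smaller than $4i$, and put
$$D_n(m)=|\Pi_{0,n}^{-1}\LL_m\,\triangle\,\LL_0| .$$
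We first show that $D_n(m)\to\infty$ in probability.

Fix $C$, and for $n>0$ let $B_i$ be the event $|\Pi_{0,n}^{-1}\LL_i\,\triangle\,\LL_i|\le C$. All the $B_i$ have the same probability. If $i'-i>C$ and both $B_i$ and $B_{i'}$ occur, then $\Pi_{0,n}$ maps some slot of $\LL_{i'}\setminus\LL_i$ into this same set. By Lemma \ref{escape}, $\PP(B_i\cap B_{i'})\to0$ as $n\to+\infty$. Using $h$ indices at mutual distances larger than $C$, we get $\limsup_n\PP(B_0)\le1/h$ for every $h$. So $D_n(0)\to\infty$ in probability as $n\to+\infty$. The same holds as $n\to-\infty$, because $D_{-n}(0)$ and $D_n(0)$ have the same law by the $G$-invariance of $\PP$.

At each step, equally many slots cross a given gate in the two directions. Hence
$$|\Pi_{0,n}^{-1}\LL_m\setminus\LL_0|-|\LL_0\setminus\Pi_{0,n}^{-1}\LL_m|=4m,$$
and so $D_n(m)\ge4|m|$. We also have $D_n(m)\ge D_n(0)-4|m|$. Therefore $D_n(m)\ge\max(4|m|,D_n(0)/2)$, which tends to infinity in probability.

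Let $\eta_s\in\{0,1\}$ be the initial number of particles in the slot $s$. From $S(0)=0$ and (\ref{defF}) we obtain
$$S_n(m)=m+\sum_{s\in\Pi_{0,n}^{-1}\LL_m\setminus\LL_0}\eta_s-\sum_{s\in\LL_0\setminus\Pi_{0,n}^{-1}\LL_m}\eta_s .$$
Given the counters, the two sums are independent binomial variables with parameter $2/3$, and one of them has at least $D_n(m)/2$ terms. So each value of $S_n(m)$ has conditional probability $O\big((1+D_n(m))^{-1/2}\big)$, and the result follows.
\hfill$\Box$

\section{Mixing and sensitivity}

Take the normal presentation of $x$, and let $v=(m,n)$. Let $i$ be the cell whose image covers the site $m$ at time $n$, and put
$$J_v(x)=S_n(i).$$
This is the distance, measured along the tape, between the cells seen at the origin in $x$ and in $T^vx$. Since the tape is preserved,
\begin{equation}\label{cocycle}
J_{v+v'}=J_v+J_{v'}\circ T^v .
\end{equation}
We have $0\le J_{(1,0)}\le5$, so (\ref{cocycle}) gives $|J_v\circ\sigma-J_v|\le5$.

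Let us compare $J=J_v(x)$ with $S_n(m)$. By (\ref{xi}), $m-i$ is equal to $M(J)$ or to $M(J)+1$. The increments of $M$ are $0$ or $1$, those of $S_n$ lie between $1$ and $5$, and $M(0)\in\{-1,0\}$. It follows that $-5\le S_n(m)\le6J+5$ if $J\ge0$, and $6J-5\le S_n(m)\le5$ if $J\le0$. Thus, whatever the tape is,
\begin{equation}\label{compare}
|S_n(m)|>6R+5\ \Longrightarrow\ |J_v|>R\mbox{ and $J_v$ has the sign of }S_n(m)
\end{equation}
for every $R\ge0$. In particular, by Proposition \ref{drift}, $|J_v|\to\infty$ in probability as $|v|\to\infty$.

The next lemma rests on a simple observation. If one load is added to the part of the tape which passes the origin between time $0$ and time $n$, then what we see at time $n$ is shifted by one site, and what we see at time $0$ does not change.

\begin{lem}\label{smooth}
Let $f_0,\ldots,f_k$ be local functions with $\int f_0\,d\mu=0$. For $v_1,\ldots,v_k\in\ZZ^2$ put
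$$W=\prod_{a=1}^kf_a\circ T^{v_a},\qquad E=\{J_{v_a}<0\mbox{ for }1\le a\le k\}.$$
Then $\int_Ef_0W\,d\mu\to0$ as $\min_a|v_a|\to\infty$.
\end{lem}

\paragraph{Proof}
We first show that, for every local function $f$,
\begin{equation}\label{invar}
\int_Ef\cdot(W\circ\sigma-W)\,d\mu\longrightarrow0 .
\end{equation}
We may assume that $f,f_1,\ldots,f_k$ are bounded by $1$ and depend only on the sites $-r,\ldots,r$. Put $R=5(r+2)$ and $v_a=(m_a,n_a)$, and fix an integer $h$.

In the normal presentation, go left from the tape index $-R$ and select the first $h$ blocks of length exactly $9$ which begin at an index smaller than $-R$. Call their first letters \emph{free}, and let $-R'$ be the index of the leftmost free letter. Let $\cal F$ be the $\sigma$-algebra generated by $q$, $e$, the positions of the nonzero letters of the tape, and all the tape letters which are not free. Then $f$ and $R'$ are $\cal F$-measurable.

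A block of length $9$ may begin with $1$ or with any load. By Lemma \ref{measure}, the free letters are independent given $\cal F$, and each of them is a load with probability $|Q|/(N+|Q|)$. The number $Z$ of free loads is therefore binomial with $h$ trials, and independent of $\cal F$.

Let $\Omega\in\cal F$ be the event that $|S_{n_a}(m_a)|>6(R+R')+5$ for all $a\ge1$. By Proposition \ref{drift}, $\mu(\Omega)\to1$. By (\ref{compare}), the event $E\cap\Omega$ belongs to $\cal F$, and on it we have $J_{v_a}<-R-R'$ for all $a\ge1$. So on $E\cap\Omega$, the cells whose images meet the sites $m_a-r,\ldots,m_a+r+1$ at time $n_a$ hold only tape letters of index smaller than $-R'$.

Let $x^0$ be the configuration whose normal presentation is obtained by replacing every free letter by $1$ and keeping $q$ and $e$. It is $\cal F$-measurable, and it has the same functions $S_n$ as $x$. Its function $M^0$ satisfies $M=M^0-Z$ on $(-\infty,-R']$. By (\ref{xi}), each of the cells above has the same image for $x$ as for $x^0$, placed $Z$ sites further to the left. Hence, on $E\cap\Omega$,
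$$W(x)=W(\sigma^Zx^0),\qquad W(\sigma x)=W(\sigma^{Z+1}x^0).$$
On this event the conditional expectation of $W\circ\sigma-W$ given $\cal F$ is thus bounded in absolute value by
$$\sum_z|\mu(Z=z)-\mu(Z=z-1)|=2\max_z\mu(Z=z)=O(h^{-1/2}).$$
As $h$ is arbitrary, (\ref{invar}) follows.

Since $|J_v\circ\sigma-J_v|\le5$ and $|J_v|\to\infty$ in probability, we have $\mu(E\,\triangle\,\sigma E)\to0$. After a change of variable, (\ref{invar}) therefore says that
$$\int_E(f\circ\sigma^{-1}-f)\,W\,d\mu\longrightarrow0$$
for every local $f$. By the ergodic theorem for $\sigma$, the function $f_0$ is a limit in $L^1(\mu)$ of functions $f\circ\sigma^{-1}-f$ with $f$ local. Since $|W|\le1$, the lemma follows.
\hfill$\Box$

\begin{pro}\label{mixing}
The action $(T^v)_{v\in\ZZ^2}$ is mixing of all orders for $\mu$.
\end{pro}

\paragraph{Proof}
By approximation it is enough to consider local functions. Write each of them as a constant plus a function of mean zero, and expand the product. It then suffices to show that
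$$\int\prod_{a=0}^kf_a\circ T^{v_a}\,d\mu\longrightarrow0$$
when $k\ge1$ and all the $f_a$ are local and of mean zero.

By (\ref{cocycle}), $J_{v_a}-J_{v_{a'}}=J_{v_a-v_{a'}}\circ T^{v_{a'}}$. So the numbers $J_{v_0},\ldots,J_{v_k}$ are distinct with probability tending to one. We split the integral according to which of them is strictly the largest. After the change of variable $T^{v_0}$, the part where $J_{v_0}$ is the largest becomes the integral of Lemma \ref{smooth} for the vectors $v_a-v_0$. It therefore tends to zero. The other $k$ parts are treated in the same way.
\hfill$\Box$

\begin{cor}
The automaton $F$ is $\mu$-expansive and sensitive.
\end{cor}

\paragraph{Proof}
For every $n\ge0$, the letter $(F^ny)_0$ is constant on $B=B(x,1/2)$. By mixing, $\mu(B\cap\{(F^ny)_0=a\})\to\mu(B)/N$ for every $a\in A$. Hence $\mu(B)=0$. Since $\mu$ has full support, $B$ has empty interior.
\hfill$\Box$

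\section{Lyapunov exponents}

When a gate is closed, no particle and no tape letter goes through it, so it does not move in the coordinates of the sites either. We bound the speed by finding a gate which stays closed long enough.

\begin{pro}\label{speed}
We have $\int I_n^\pm\,d\mu=O(n^\gamma)$, and $I_n^\pm(x)=O(n^\gamma\log^2n)$ for $\mu$-almost every $x$.
\end{pro}

\paragraph{Proof}
Call a counter \emph{$n$-closed} if its gate is closed at the steps $0,\ldots,n-1$. Let $j$ be the least integer with $b^{j+1}\ge2n$, so that $b^j<2n$. A counter of level larger than $j$ is $n$-closed with conditional probability at least $1/2$. By (\ref{tail}), each of the independent counters of Section \ref{law} is therefore $n$-closed with probability at least
$$\tfrac12\rho^{j+2}\ge\tfrac12\rho^2(2n)^{-\gamma}.$$

Take the normal presentation of $x$. Let $(i_0,g]$ be the first $n$-closed counter to the left of the counter containing the cell $0$, and let $g'$ be the end of the first $n$-closed counter to its right. By Wald's identity, $|i_0|$ and $g'$ have mean $O(n^\gamma)$ under $\PP$. By Lemma \ref{measure}, the same is true under $\mu$. We claim that, for a constant $C$,
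\begin{equation}\label{block}
I_n^+(x)\le2|i_0|+C,\qquad I_n^-(x)\le2g'+C .
\end{equation}

Suppose that $y$ agrees with $x$ on $[-2|i_0|-C,\infty)$. The image of a cell has length at most two. So by Lemma \ref{coding}, if $C$ is large enough, $y$ has a presentation with the same $q$ and $S$ as $x$ on the cells $i\ge i_0$, and with the same $\tau$ and $M$ from the index $S(i_0)$ on.

In both presentations $i_0$ is an end, so the counters to its right evolve identically. Hence the gates $i\ge g$ are in the same state at every step, and the gate $g$ is closed at the steps $0,\ldots,n-1$. Up to time $n$, the particles in the cells $i>g$ are therefore the same for $x$ and $y$. So are the values $S_t(i)$ for $i>g$, and $S_t(g+1)=S(g+1)$. It follows that these cells have the same images at the same sites. The images cover $[\xi(g+1),\infty)$, and $\xi(g+1)\le\xi(0)\le0$. This proves the first inequality of (\ref{block}).

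For the second, suppose that $y$ agrees with $x$ on $(-\infty,2g'+C]$. Then the presentations can be chosen to agree on the cells $i\le g'+1$, so that $g'$ is an end in both. The same argument shows that, up to time $n$, the cells $i\le g'$ have the same images at the same sites. These images cover $(-\infty,\xi(g'+1)-1]$, and $\xi(g'+1)\ge\xi(1)\ge1$.

This proves (\ref{block}), and with it the bound on the mean. By Markov's inequality,
$$\mu\big(I^\pm_{2^k}>k^22^{\gamma k}\big)=O(k^{-2}).$$
The almost sure bound follows from the Borel--Cantelli lemma and the monotonicity of $I_n^\pm$ in $n$.
\hfill$\Box$

\medskip
Since $\gamma<1$, Proposition \ref{speed} and inequality (\ref{tisseur}) give the last assertions of Theorem \ref{main}.

\begin{cor}
We have $I_\mu^+=I_\mu^-=0$ and $h_\mu(F)=0$. Moreover $\lambda^+(x)=\lambda^-(x)=0$ for $\mu$-almost every $x$.
\end{cor}

\begin{remark}\label{fast}
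The pointwise exponents do not vanish everywhere. Let $x$ be the configuration with $u=0$, $c=0$, no particles and a tape of zeros. All its gates are always open. A particle added in the slot $4i+2$ moves to the slot $4(i-1)+2$ in one step, and so on. Hence $\lambda^-(x)\ge1$.
\end{remark}

\section{Questions}

Theorem \ref{main} could be sharpened in three directions, and we have not been able to decide any of them. The first would combine it with the result of \cite{Hot}.

\begin{question}
Is there a reversible cellular automaton on a full shift, mixing for the uniform measure, whose pointwise exponents vanish at every configuration?
\end{question}

In our construction the exponent $\gamma$ can be made as small as we like, but only by enlarging the alphabet.

\begin{question}
Is there a single cellular automaton which is mixing for the uniform measure and satisfies $\int I_n^\pm\,d\mu=n^{o(1)}$?
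\end{question}

Finally, the coding of Lemma \ref{coding} depends on the particular form of the alphabet $A$.

\begin{question}
Does every mixing subshift of finite type with positive entropy, and in particular $\{0,1\}^\ZZ$, have an automorphism which is mixing for the Parry measure and has zero average exponents?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGL} M. Aizenman, S. Goldstein and J. L. Lebowitz, Ergodic properties of an infinite one dimensional hard rod system, \emph{Comm. Math. Phys.} 39 (1975), 289--301.

\bibitem{BT} X. Bressaud and P. Tisseur, On a zero speed sensitive cellular automaton, \emph{Nonlinearity} 20 (2007), 1--19; arXiv:1206.5924.

\bibitem{CS} A. Callard and V. Salo, Distortion element in the automorphism group of a full shift, arXiv:2208.00685.

\bibitem{Gi} R. H. Gilman, Classes of linear automata, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 105--118.

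\bibitem{GS} P. Guillon and V. Salo, Distortion in one-head machines and cellular automata, in \emph{AUTOMATA 2017}, Lecture Notes in Comput. Sci. 10248, Springer, 2017.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th edition, Oxford University Press, 1979.

\bibitem{He} G. A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, \emph{Math. Systems Theory} 3 (1969), 320--375.

\bibitem{Ho} M. Hochman, Non-expansive directions for $\ZZ^2$ actions, \emph{Ergodic Theory Dynam. Systems} 31 (2011), 91--112; arXiv:0906.0609.

\bibitem{Hot} T. Hotanen, Everywhere zero pointwise Lyapunov exponents for sensitive cellular automata, in \emph{AUTOMATA 2020}, Lecture Notes in Comput. Sci. 12286, Springer, 2020, 71--85.

\bibitem{LMT} K.-J. Lange, P. McKenzie and A. Tapp, Reversible space equals deterministic space, \emph{J. Comput. System Sci.} 60 (2000), 354--367.

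\bibitem{Me} I. Meilijson, Mixing properties of a class of skew-products, \emph{Israel J. Math.} 19 (1974), 266--270.

\bibitem{Sh} M. A. Shereshevsky, Lyapunov exponents for one-dimensional cellular automata, \emph{J. Nonlinear Sci.} 2 (1992), 1--8.

\bibitem{Ti} P. Tisseur, Cellular automata and Lyapunov exponents, \emph{Nonlinearity} 13 (2000), 1547--1560; arXiv:math/0312136.

\end{thebibliography}

\end{document}
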